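# Lagrangian cobordism and K-theory of products of surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We answer the question of Biran and Cornea comparing Lagrangian cobordism with K-theory, for tori in products of arbitrarily many closed surfaces of genus at least 3. We compute the unobstructed cobordism group of product tori. Once spin structures are forgotten, it is isomorphic to the Grothendieck group of the Fukaya category that these tori generate. For two factors the result holds for all weakly exact Lagrangian tori, and for all oriented incompressible Lagrangians when the product is not monotone. The group is a proper quotient of the tensor product of the groups of the factors. The additional relations come from embedded cobordisms built from positive factorizations of a mapping class.

## 1. Introduction

Arnold's relation of Lagrangian cobordism is flexible for arbitrary immersions, and becomes rigid once holomorphic disks are controlled. Biran and Cornea [BC13, BC14] explained this by showing that one end of a suitable cobordism is an iterated cone of the others in the derived Fukaya category. For a given class of Lagrangians, this produces a surjection $\Theta$ from their cobordism group onto the Grothendieck group of the category they generate. Biran and Cornea asked whether cobordisms account for every relation.

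**Question 1.** For which symplectic manifolds, and which classes of Lagrangians, is $\Theta$ injective?

The answer is positive for the two-torus [Ha] and for Liouville surfaces [Bo]. For a closed surface $\Sigma$ of genus at least 2, Rathel-Fournier [RF], following Abouzaid [Ab08] and Perrier [Pe], identified both groups with $H_1(S\Sigma;\mathbb Z)\oplus\mathbb R$. For closed manifolds of higher dimension, the only positive result known to us is that of Muñiz-Brea [MB]. It concerns the subgroup generated by fibres and sections in a symplectic bielliptic surface.

In this paper we treat, in every dimension, the manifolds
$$M=\Sigma_1\times\dots\times\Sigma_n,$$
where the $\Sigma_i$ are closed symplectic surfaces of genus at least 3 and of arbitrary areas. We write $\chi_i=\chi(\Sigma_i)$ and $\tau_i=\operatorname{area}(\Sigma_i)/\chi_i$.

### 1.1. Main results

**1.1.1. Computation of the cobordism group.** A *product torus* is a Lagrangian $c_1\times\dots\times c_n$, where each $c_i\subset\Sigma_i$ is an oriented, non-contractible simple closed curve.

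Let $\Omega^{\rm sp}(M)$ be the group generated by product tori with spin structures, modulo the quasi-exact cobordisms of [RF]. Let $K^{\rm sp}(M)$ be the Grothendieck group of the triangulated subcategory of $\operatorname{DFuk}(M)$ generated by these tori. We write $\Omega(M)$ and $K(M)$ for the quotients in which the different spin structures on each torus are identified. For $n=1$, $\Omega(M)$ is the group computed in [RF].

For $I\subset\{1,\dots,n\}$, put $H_I=\bigotimes_{i\notin I}H_1(\Sigma_i;\mathbb Z)$ and
$$E_I=\begin{cases}\mathbb Z& I=\emptyset,\\ \mathbb R\oplus\mathbb Z/\chi_i& I=\{i\},\\ \bigwedge^{|I|}_{\mathbb Q}\Big(\mathbb R\big/\sum_{i,j\in I}\mathbb Q(\tau_i-\tau_j)\Big)&|I|\ge2.\end{cases}$$

**Theorem A.** *There is an isomorphism*
$$\Omega(M)\cong\bigoplus_{I\subset\{1,\dots,n\}}H_I\otimes E_I .$$
*Moreover, a sum of product tori that bounds an oriented immersed Lagrangian cobordism vanishes in $\Omega(M)$.*

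**1.1.2. Comparison with K-theory.**

**Theorem B.** *The map $\Theta:\Omega(M)\to K(M)$ is an isomorphism. The kernel of the surjection $\Omega^{\rm sp}(M)\to K^{\rm sp}(M)$ is annihilated by 2.*

**1.1.3. Dimension four.** For two factors, the Lagrangians need not be assumed to be products.

**Theorem C.** *Let $n=2$. Every weakly exact Lagrangian torus in $M$ is joined to a collection of product tori by a quasi-exact cobordism. Theorems A and B remain true when all weakly exact tori are taken as generators. If $\tau_1\ne\tau_2$, these tori are exactly the closed, connected, oriented Lagrangians that are $\pi_1$-injective.*

**1.1.4. The new relation.** The tensor product of the groups $\Omega(\Sigma_i)$ contains tensor powers of $\mathbb R$, whereas Theorem A involves exterior powers. The difference comes from one family of cobordisms.

**Theorem D.** *Let $n=2$. For every sufficiently small $a>0$, there is an embedded, oriented, quasi-exact cobordism from a collection of product tori to the empty set, with the following properties.*

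1. *One end is $\delta_1\times\delta_2$, where $\delta_i$ bounds a one-holed torus of area $a$ in $\Sigma_i$.*
2. *The other ends add up to zero in $\Omega(\Sigma_1)\otimes\Omega(\Sigma_2)$.*

**1.1.5. Further remarks on the main results.**

*Remark 1.1.* On a surface, all relations come from concatenating topologically unobstructed cobordisms. Appendix A shows that topologically unobstructed cobordisms between products of curves cannot give the relation of Theorem D. For that smaller class, $\Theta$ has an uncountable kernel when $n=2$.

*Remark 1.2.* A product torus contributes a decomposable element to the summand $E_{\{1,\dots,n\}}$. Hence, for $n\ge2$, no bounded number of tori suffices to represent every null-homologous class. This is an analogue of Mumford's theorem on zero-cycles [Mu].

*Remark 1.3.* Our results have the following limits. The genus is assumed to be at least 3 so that a genus 2 subsurface can be embedded incompressibly. We do not decide whether the 2-torsion kernel in Theorem B vanishes. We do not treat Lagrangians other than tori, nor non-product tori when $n\ge3$.

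### 1.2. Outline of the proofs

For Theorem D, we start from a fixed-point-free symplectomorphism $\phi$ of a surface $P$ with one end. Joining the graph of $\phi$ to the diagonal near infinity gives a closed embedded Lagrangian $L_\phi\subset P^-\times P$. Each factorization of $\phi$ into positive Dehn twists yields an embedded cobordism from $L_\phi$ to a collection of tori. We compare two factorizations that differ by the chain relation. Every disk of positive area on the resulting cobordism has negative Maslov index, so generically none is holomorphic.

Theorem D gives the upper bound in Theorem A. The lower bound, and Theorem B, come from invariants of $K(M)$ constructed from derivations of the Novikov ring. Theorem C uses the nearby Lagrangian conjecture for $T^*T^2$, proved in [DGI], in a covering space of $M$.

### 1.3. Relation to previous work

We use the framework and main theorems of [RF] throughout. Sheridan and Smith [SS] studied cobordisms between the fibres of a Lagrangian torus fibration and related them to zero-cycles. For infinite-dimensionality of cobordism groups in the Calabi–Yau setting, see [MB] and the references there.

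Several ingredients are borrowed. The cobordism of a single Dehn twist is due to Mak and Wu [MW]. Joining two sheets along a cusp is a standard device in Legendrian topology; see [BST]. The invariants of Section 4 are modelled on Atiyah classes and on Mumford's differential forms. Differentiation with respect to the Novikov parameter is familiar from [GPS].

### 1.4. Organization of the paper

Section 2 collects preliminaries. Section 3 proves Theorem D, and Section 4 constructs the invariants. Section 5 treats tori in dimension four, and Section 6 completes the proofs. Appendix A justifies Remark 1.1.

## 2. Preliminaries

### 2.1. Unobstructed cobordisms

We use the conventions of [RF]. In particular, Fukaya categories are $\mathbb Z/2$-graded and linear over the universal Novikov ring $\Lambda$ over $\mathbb Z$.

An immersed cobordism with generic self-intersections is *quasi-exact* if, for some admissible $J$, it bounds no non-constant $J$-holomorphic disk with at most one corner. Admissible means that the projection to $\mathbb C$ is holomorphic outside a compact set.

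An immersion is *topologically unobstructed* if it induces embeddings of universal covers. We call a cobordism *elementary* if it is a concatenation of topologically unobstructed cobordisms, possibly along immersed ends. The product of an elementary cobordism with a topologically unobstructed Lagrangian is elementary. We use the following results of [RF].

* **(R1)** A quasi-exact spin cobordism between weakly exact embedded Lagrangians expresses one end as an iterated cone of the others [RF, Theorem A].
* **(R2)** The suspension of an exact homotopy through topologically unobstructed immersions is topologically unobstructed. An elementary cobordism with embedded ends can be made quasi-exact without changing its ends [RF, Lemma 4.7, Proposition 4.11].
* **(R3)** The tangent lift and the holonomy $\operatorname{Hol}$ give an isomorphism $\Omega(\Sigma_i)\cong H_1(S\Sigma_i;\mathbb Z)\oplus\mathbb R$. Elementary cobordisms generate all the relations [RF, Theorem B and its proof].
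* **(R4)** Homotopic topologically unobstructed curves with equal holonomy are exact homotopic through such curves. In the isotopy class of a non-separating simple curve, the holonomy takes every real value [RF, Lemmas 7.4, 7.5].

### 2.2. Area and Maslov index

Let $\mathbb A=\mathbb R\oplus\mathbb Z$, and let $\mathcal L(M)$ be the bundle of oriented Lagrangian subspaces of $TM$. Suppose that $z$ is a 1-cycle in $\mathcal L(M)$ whose projection bounds a 2-chain $C$ in $M$. The *weight* of $C$ is
$$w(C)=\Big(\int_C\omega,\ \tfrac12\mu(C,z)\Big)\in\mathbb A,$$
where $\mu$ is the Maslov index. The weights of closed chains form the subgroup $\Pi$ generated by the elements $w_i=(\operatorname{area}\Sigma_i,\chi_i)$. We write $M_I=\prod_{i\in I}\Sigma_i$ and $\Pi_I=\langle w_i:i\in I\rangle$.

A curve in one factor defines a loop in $\mathcal L(M)$, by adding a constant Lagrangian subspace in the other factors. Fix simple *reference curves* forming a basis of each $H_1(\Sigma_i;\mathbb Z)$. There is a unique homomorphism
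$$h:\{\text{1-cycles in }\mathcal L(M)\}\to\mathbb A/\Pi$$
that vanishes on the reference curves and satisfies $h(z)=w(C)$ whenever $z$ bounds as above.

For an oriented Lagrangian immersion $L$, the Gauss map pulls $h$ back to a class $h_L\in H^1(L;\mathbb A/\Pi)$. The same construction in $\mathbb C\times M$ extends these classes over cobordisms.

**Lemma 2.1.** *The map $c\mapsto([c],h(c))$ gives an isomorphism $\Omega(\Sigma_i)\cong H_1(\Sigma_i;\mathbb Z)\oplus\mathbb A/\langle w_i\rangle$. The boundary of a one-holed torus of area $a$ has class $(a,-1)$ in the second summand.*

*Proof.* A sum of curves bounding a chain of weight $(x,m)$ has holonomy $x-m\tau_i$ and winding number $m$ modulo $\chi_i$, by the argument of [RF, Lemma 6.7]. These two expressions identify $\mathbb A/\langle w_i\rangle$ with $\mathbb R\oplus\mathbb Z/\chi_i$. Now apply (R3). ∎

**Lemma 2.2.** *Let $r=|I|$. Then $\bigwedge^r_{\mathbb Z}(\mathbb A/\Pi_I)\cong E_I$. For $r\ge 1$, every nonzero element is detected by some $f_1\wedge\dots\wedge f_r$, where the $f_j:\mathbb A/\Pi_I\to\Bbbk$ are additive and $\Bbbk$ is $\mathbb Q$ or $\mathbb Z/\chi_i$.*

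*Proof.* The cases $r\le1$ are clear. For $r\ge2$, the group $\mathbb A/\Pi_I$ is the direct sum of a divisible group and a finite cyclic group. The tensor product of a divisible group with a torsion group vanishes, so the exterior power is unchanged by tensoring with $\mathbb Q$. Finally, $(x,m)\mapsto x-m\tau_i$ identifies $(\mathbb A/\Pi_I)\otimes\mathbb Q$ with the quotient of $\mathbb R$ appearing in $E_I$. ∎

## 3. Cobordisms from positive factorizations

This section proves Theorem D. We write $z=t+iy$ for the coordinate on $\mathbb C$.

### 3.1. The model surface

In an annulus around a curve $c$, with coordinates $(p,\theta)\in(-r,r)\times\mathbb R/\mathbb Z$ and $\omega=dp\wedge d\theta$, the *positive* Dehn twist is
$$T_c(p,\theta)=(p,\theta+f(p)).$$
Here $f$ increases from 0 to 1, is constant near $\pm r$, and satisfies $f(-p)=1-f(p)$.

Let $P$ be the affine curve $x_1^5+x_2^2=1$, which has genus 2 and one end. The automorphism $(x_1,x_2)\mapsto(e^{2\pi i/5}x_1,-x_2)$ has order 10. Give $P$ an invariant area form that equals $dp\wedge d\theta$ on an end $[1,\infty)\times\mathbb R/\mathbb Z$, where the automorphism is a rotation. Let $\phi_0$ be this automorphism or its inverse, whichever rotates the end by $-1/10$.

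We use the classical description of the monodromy of the $A_4$ singularity [Mi, §9]. There is a chain of curves $\gamma_1,\dots,\gamma_4$ such that $T_{\gamma_1}\cdots T_{\gamma_4}$ is isotopic to $\phi_0$, corrected in a collar by a rotation increasing from $-1/10$ to 0.

Put $\phi=\phi_0^7$ and $\rho=7/10$. **The map $\phi$ has no fixed points**, because the origin does not lie on $P$.

Let $H:P\to[0,\infty)$ vanish outside $\{p\ge2\}$ and depend only on $p$ there, with $H'$ nondecreasing and $H'=\rho$ for $p\ge3$. Define $\psi^\kappa(p,\theta)=(p,\theta-\kappa H'(p))$, extended by the identity, and put $\psi=\psi^1$. Then $\phi\psi^{-1}$ is compactly supported and represents $(T_{\gamma_1}\cdots T_{\gamma_4})^7$.

Let $\delta$ bound a neighbourhood of $\gamma_1\cup\gamma_2$. The chain relation says that $(T_{\gamma_1}T_{\gamma_2})^6=T_\delta$ [FM, Proposition 4.12]. Moving the twists about $\gamma_3$ and $\gamma_4$ to the right by conjugation, we obtain two positive factorizations of one mapping class:
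$$(T_{\gamma_1}T_{\gamma_2}T_{\gamma_3}T_{\gamma_4})^7=T_\delta\,T_{\gamma_1}T_{\gamma_2}\,T_{b_1}\cdots T_{b_{14}}.\tag{3.1}$$
Each $b_j$ is the image of $\gamma_3$ or $\gamma_4$ under a word in $T_{\gamma_1}^{\pm1},T_{\gamma_2}^{\pm1}$.

Choose a $\phi$-invariant primitive $\lambda$ of $\omega$. The $\gamma_j$ form a basis of $H_1(P)$, and $H^1_c(P)\cong H^1(P)$. We may therefore move the chain by a compactly supported symplectic isotopy so that $\int_{\gamma_j}\lambda=0$ for all $j$. Choose also a framing of $P$ for which each $\gamma_j$ has winding number zero. For an immersed curve $c$, set
$$\nu(c)=\Big(\int_c\lambda,\ \operatorname{wind}(c)\Big)\in\mathbb A .$$
Thus $\nu(\gamma_j)=0$ and $\nu(\delta)=(a,-1)$, where $a$ is the area enclosed by $\delta$.

The symmetry of $f$ gives $\nu(T_\gamma c)=\nu(c)\pm(\gamma\cdot c)\nu(\gamma)$. Hence $\nu(b_j)=0$, and every twist in (3.1) preserves $\nu$. The map $\psi$ preserves $\nu$ because it is Hamiltonian. So does $\phi$, since it preserves $\lambda$ and is isotopic to a product of these twists.

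Let $X=P^-\times P$. The primitive and the framing assign to each oriented Lagrangian $V$ in $X$ or $\mathbb C\times X$ a class $\nu_V\in H^1(V;\mathbb A)$. Its components are the Liouville class and half the Maslov class.

**Definition 3.1.** $V$ is *balanced* if $\nu_V$ takes values in $\mathbb Z\cdot(a,-1)$.

The graph $\Gamma_\Phi$ of a symplectomorphism preserving $\nu$ is balanced. A union of two balanced pieces with connected intersection is balanced, by Mayer–Vietoris.

### 3.2. The cobordism of a factorization

**Lemma 3.2.** *For each side of (3.1), there is an embedded, oriented, balanced Lagrangian $W\subset\mathbb C\times X$ with the following properties, for some $R,C>0$ and some compact $P_1=\{p\le p_1\}$ with $p_1\geq 3$.*

1. *$W$ agrees with $\mathbb R\times\Gamma_\psi$ for $t\le0$, and also outside $\mathbb C\times P_1\times P_1$.*
2. *$W$ agrees with $\mathbb R\times\Gamma_\phi$ for $t\ge R$, and $y\ge-C$ on $W$.*
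3. *Each twist $T_c$ in the factorization contributes one further end, lying over a vertical ray that points upward. This end is a torus $\Phi^{-1}(c)\times c$, where $\Phi$ preserves $\nu$.*

*Proof.* Consider first a single twist $T_c$. Let $Z$ be a copy of the annulus around $c$, with coordinates $(p,\vartheta)$. To a surface $S\subset\mathbb C\times Z$ associate
$$\{(z,(p,\theta),(p,\theta+\vartheta)):(z,p,\vartheta)\in S,\ \theta\in\mathbb R/\mathbb Z\}\subset\mathbb C\times X.$$
On such points the symplectic form is $dt\wedge dy+dp\wedge d\vartheta$, so Lagrangians give Lagrangians. The arc $\{\vartheta=0\}$ gives the diagonal $\Delta$, the circle $\{p=0\}$ gives $c\times c$, and the graph of $f$ gives $\Gamma_{T_c}$.

The arc and the circle meet once. Form the trace of their surgery as in [BC13, §6.1] and [RF, §5.1], with the arc over the negative real axis and the circle over the positive imaginary axis. This trace is embedded and orientable.

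In that model, the surgered curve arrives along $p<0$, turns toward *increasing* $\vartheta$, runs once around the circle, and leaves along $p>0$. It is invariant under $(p,\vartheta)\mapsto(-p,-\vartheta)$, so it is Hamiltonian isotopic to the graph of $f$. Append the suspension of such an isotopy. After an area-preserving diffeomorphism of $\mathbb C$, the cobordism lies over the real axis near $\partial Z$, and the circle lies over an upward vertical ray.

Lifting to $\mathbb C\times X$ and extending by $\mathbb R\times\Delta$, we obtain a cobordism with left end $\Delta$, right end $\Gamma_{T_c}$ and upper end $c\times c$. Applying $\Phi^{-1}\times\mathrm{id}$ changes these ends to $\Gamma_\Phi$, $\Gamma_{T_c\Phi}$ and $\Phi^{-1}(c)\times c$. The cobordism retracts onto its left and upper ends glued along a circle. It is therefore balanced whenever $\Phi$ preserves $\nu$ and $\nu(c)\in\mathbb Z\cdot(a,-1)$.

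Now start with $\Phi=\psi$ and concatenate these cobordisms, one for each twist. The final map $\Phi$ differs from $\phi$ by a compactly supported symplectomorphism isotopic to the identity. By Moser's theorem, the isotopy can be taken symplectic. Its flux vanishes because $\Phi$ and $\phi$ both preserve $\nu$. Hence $\Phi$ and $\phi$ are joined by a compactly supported Hamiltonian isotopy, and appending its suspension gives $W$. ∎

### 3.3. Closing up at infinity

We join $W$ to a second copy of the diagonal, which is kept below $W$ in the $y$ direction. This is the step that requires all twists to be positive, since their ends then point away from the second sheet.

Choose $R$, $C$ and $P_1$ that work for both factorizations. In a plane with coordinates $(\xi,\kappa)$, let $U$ be a smooth embedded curve consisting of the two rays $[1,\infty)\times\{0,1\}$ and a convex arc joining them inside $[0,1]^2$. Choose a smooth function $F(t)$ such that:

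* $F<0$ for $t\ll0$, and $F(0)>1+\max_{P_1}H$;
* $F'>0$ for $t<R+1$, and $F'=0$ for $t\ge R+1$;
* $F'>C$ on $[0,R]$.

Define
$$D=\big\{\big(t+i\kappa F'(t),\ x,\ \psi^\kappa(x)\big):\ (F(t)-H(x),\kappa)\in U\big\}.$$

Where $\kappa$ varies along $U$, we have $F(t)-H(x)\le1$, and there either $F'>0$ or $H'=\rho$. It follows that $D$ is an immersed 3-manifold. With $\xi=F(t)-H(x)$, the symplectic form pulls back to
$$F'\,dt\wedge d\kappa-dH\wedge d\kappa=d\xi\wedge d\kappa,$$
which vanishes because $U$ is a curve. Thus $D$ is Lagrangian.

Projecting the domain of $D$ to $P\times U$ shows that it deformation retracts onto a copy of $\{H=0\}$ in the diagonal. So $D$ is orientable and balanced. It is empty for $t\ll0$.

Over $\{t\ge0,\ x\in P_1\}$, the Lagrangian $D$ has two sheets. The lower sheet is $\mathbb R\times\Delta$. The upper sheet is the image of $\mathbb R\times\Gamma_\psi$ under the symplectic shear $z\mapsto z+iF'(t)$. Replace the upper sheet by the image of the corresponding part of $W$ under the same shear, and call the result $V_W$.

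**Lemma 3.3.** *$V_W$ is an embedded, oriented, balanced cobordism. Its ends are the tori of Lemma 3.2(3) and a closed connected surface $L_\phi$ that does not depend on the factorization.*

*Proof.* A point of $D$ determines $t$ and $x$. If $F'(t)>0$, its height determines $\kappa$. If $x\notin P_1$, the rotation angle $\kappa\rho\in[0,1)$ determines $\kappa$. Hence the part of $D$ that we keep is embedded.

The inserted piece is embedded, and the only other part it could meet is the lower sheet. For $0\le t\le R$ it lies at positive height, because $F'>C$. For $t\ge R$ it is disjoint from the lower sheet, because $\phi$ has no fixed points.

The two pieces are glued along a connected set, so $V_W$ is orientable and balanced. For $t\ge R+1$ it is a product, whose slice $L_\phi$ depends only on $\phi$, $H$, $U$ and $F$. ∎

### 3.4. Proof of Theorem D

Rotate one of the two cobordisms $V_W$ by $\pi$ in $\mathbb C$, and glue it to the other along $L_\phi$. The result is an embedded, oriented, balanced cobordism $V$ whose ends are $28+17$ tori. We bend these ends into standard position.

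The cobordism $V$ lies in $\mathbb C\times P_2^-\times P_2$ for some compact subsurface $P_2\supset P_1$ of the form $\{p\le p_2\}$. By rescaling the symplectic form, we can give $a$ any sufficiently small value, and $P_2$ then has small area. Since the genera are at least 3, there are $\pi_1$-injective symplectic embeddings $P_2^-\to\Sigma_1$ and $P_2\to\Sigma_2$. We now regard $V$ as a cobordism in $\mathbb C\times M$.

*$V$ is quasi-exact.* Let $v$ be a disk with boundary on $V$. Its boundary is contractible in $\mathbb C\times P_2\times P_2$, and $\pi_2(M)=0$. Therefore $w(v)=\nu_V(\partial v)\in\mathbb Z\cdot(a,-1)$. In particular, a disk of positive area has Maslov index at most $-2$.

Choose $J$ to be a product outside $O\times M$ and generic inside it, where $O\subset\mathbb C$ is an open disk containing the non-cylindrical part of $V$. Every non-constant $J$-holomorphic disk meets $O\times M$, by the open mapping theorem and the weak exactness of the ends. So all simple disks are regular. Since $\dim V=3$, the moduli space of unparametrized simple disks of Maslov index $\mu$ has dimension $3+\mu-3<0$, and it is empty.

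By Lazzarini's theorem [La], the existence of a non-constant holomorphic disk implies the existence of a simple one. Hence $V$ bounds no such disk. Being embedded, it bounds no teardrop.

*The ends.* The twist $T_\delta$ contributes $\Phi^{-1}(\delta)\times\delta$, and both curves bound one-holed tori of area $a$. Every other end is a product of curves with $\nu=0$.

Let $N_i\subset\Omega(\Sigma_i)$ be generated by the simple curves in $P_2$ with $\nu=0$. A null-homologous combination of such curves bounds a chain in $P_2$ of weight zero. By Lemma 2.1, $N_i$ injects into $H_1(\Sigma_i;\mathbb Z)$. Hence $N_1\otimes N_2$ injects into $H_2(M;\mathbb Z)$.

The sum of all the ends is null-homologous, and so is $\Phi^{-1}(\delta)\times\delta$. The remaining ends therefore add up to zero in $N_1\otimes N_2$. ∎

## 4. Invariants of the Grothendieck group

Fix $I$, and write $r=|I|$. Choose non-separating simple curves $\gamma_i\subset\Sigma_i$ for $i\notin I$, and additive maps $f_1,\dots,f_r:\mathbb A/\Pi_I\to\Bbbk$. Here $\Bbbk$ is $\mathbb Q$ or $\mathbb Z/m$. Define
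$$\Psi(c_1\times\dots\times c_n)=\prod_{i\notin I}(\gamma_i\cdot c_i)\ \cdot\ \det\big(f_j(h(c_i))\big)_{i\in I,\ 1\le j\le r}.\tag{4.1}$$

**Proposition 4.1.** *The function $\Psi$ induces a homomorphism $K(M)\to\Bbbk$. It also vanishes on the boundary of every oriented immersed Lagrangian cobordism between product tori.*

The proof uses three standard constructions: local systems, the open-closed map, and quilted strips. All Lagrangians involved are weakly exact, so there is no bubbling, and areas are recorded by the Novikov variable.

### 4.1. Removing a factor

**Lemma 4.2.** *Write $M=\Sigma\times M'$, and let $\gamma\subset\Sigma$ be a non-contractible simple curve. There is a homomorphism $K(M)\to K(M')$ sending $[c\times L']$ to $(\gamma\cdot c)[L']$.*

*Proof.* This is a special case of the Künneth theorem for Fukaya categories [AS, §6], [Fu, §16]. We recall the argument.

Counting quilted strips with seam condition $\gamma\times\Delta_{M'}$, as in [MWW], defines an $A_\infty$-functor from $\operatorname{Fuk}(M)$ to modules over $\operatorname{Fuk}(M')$. It sends $L$ to the module $L''\mapsto CF(\gamma\times L'',L)$.

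For $L=c\times L'$, this module can be computed with split perturbation data. A quilted strip is then a pair consisting of a Floer strip in $\Sigma$ and a Floer polygon in $M'$. If the pair is rigid and has at least one input from $\operatorname{Fuk}(M')$, the strip must be constant. The module is therefore $CF(\gamma,c)\otimes L'$.

Since $\Lambda$ is a principal ideal domain, the cycles in $CF(\gamma,c)$ form a free direct summand. So the module is a twisted complex of copies of $L'$ and $L'[1]$. Its class is $(\gamma\cdot c)[L']$, up to a universal sign. ∎

### 4.2. Derivations of the Novikov ring

**Lemma 4.3.** *Proposition 4.1 holds for $K(M)$ when $I=\{1,\dots,n\}$.*

*Proof.* Let $\Lambda_\Bbbk$ be the Novikov ring over $\Bbbk$, and let $\mathcal R=\Lambda_\Bbbk[u^{\pm1}]$ with $\deg u=2$.

Let $Y$ be the disjoint union of all product tori, with one arc attached for each Floer generator. The Gauss maps and the orientation paths of the generators define a map $Y\to\mathcal L(M)$. The orientation paths also give each generator an integer degree.

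A rigid Floer polygon $v$ has a boundary loop $\partial v$ in $Y$ and a weight $w(v)=(\omega(v),m(v))$. By the index formula, counting $v$ with coefficient $\pm q^{\omega(v)}u^{m(v)}$ defines a $\mathbb Z$-graded $A_\infty$-category $\mathcal F$. This is the 2-periodic form of the Fukaya category of product tori over $\Lambda_\Bbbk$.

We regard $\mathcal F$ as linear over $\Bbbk$ only, and we form its Hochschild homology over $\Bbbk$. The Chern character is a homomorphism
$$\operatorname{ch}:K^{\rm sp}(M)\to HH_0(\mathcal F),$$
which sends $[L]$ to the class of the unit of $HF^*(L,L)$.

*Step 1: a functor.* Let $f:\mathbb A/\Pi\to\Bbbk$ be additive. Then $f\circ h$ defines a class in $H^1(Y;\Bbbk)$, and
$$f(h(\partial v))=f(w(v))\tag{4.2}$$
for every polygon $v$. Let $\mathcal E$ be the local system on $Y$ with fibre $\Bbbk[\epsilon]/\epsilon^2$ and holonomy $1+\epsilon f\circ h$.

Let $\mathcal F^{\rm loc}\supset\mathcal F$ be the category of product tori carrying local systems of free $\Bbbk$-modules of finite rank. Define $\mathcal J:\mathcal F\to\mathcal F^{\rm loc}$ by $\mathcal JL=(L,\mathcal E|_L)$ and
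$$\mathcal J(q^su^m\,x)=(1+\epsilon f(s,m))\,q^su^m\,x\otimes\operatorname{par}_x,$$
where $x$ is a generator and $\operatorname{par}_x$ is parallel transport along its arc.

This is a strict $\Bbbk$-linear $A_\infty$-functor. Indeed, applying $\mathcal J$ to the output of a polygon $v$ produces the factors from the inputs, together with the extra factor $1+\epsilon f(w(v))$. Applying $\mathcal J$ to the inputs produces instead the holonomy of $\mathcal E$ around $\partial v$. The two agree by (4.2).

*Step 2: an operator on Hochschild homology.* Consider the $\mathcal F$-bimodule $\mathcal B(L_0,L_1)=CF(L_0,\mathcal JL_1)$. The functor $\mathcal J$ induces the identity on both $\epsilon\mathcal E$ and $\mathcal E/\epsilon\mathcal E$. We therefore have a short exact sequence of bimodules
$$0\to\mathcal F\to\mathcal B\to\mathcal F\to0,$$
which splits as a sequence of $\Bbbk$-modules. Let $\partial_f:HH_*(\mathcal F)\to HH_{*-1}(\mathcal F)$ be its connecting homomorphism.

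The inclusion of Hochschild chains of length zero is natural in the bimodule. Thus, on classes coming from $HF^*(L,L)$, the operator $\partial_f$ is the connecting homomorphism of
$$0\to CF(L,L)\to CF(L,\mathcal JL)\to CF(L,L)\to0.$$
Under the isomorphism $HF^*(L,L)\cong H^*(L;\mathcal R)$ and its version with local coefficients, this is the cup product with $f(h_L)$, up to a universal sign.

*Step 3: a trace.* Let $\operatorname{tr}:HH_*(\mathcal F)\to\mathcal R$ be the composition of three maps: the natural map to Hochschild homology over $\mathcal R$, the open-closed map [Ab10], [Sh, §2], and integration over $M$. On $HF^*(L,L)$ the open-closed map is the pushforward $H^*(L)\to H^{*+n}(M)$, since $L$ bounds only constant holomorphic disks.

The homomorphism $\operatorname{tr}\circ\partial_{f_1}\cdots\partial_{f_n}\circ\operatorname{ch}$ therefore sends $[L]$, up to a universal sign, to
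$$\int_L f_1(h_L)\cup\dots\cup f_n(h_L).$$
For a product torus this is the determinant in (4.1). It does not depend on the spin structure. ∎

*Proof of Proposition 4.1.* Apply Lemma 4.2 to each factor with $i\notin I$, and then apply Lemma 4.3 to $M_I$. If $I=\emptyset$, the last step is just the Euler characteristic. This proves the first statement.

Now let $V$ be an oriented immersed cobordism. After a small displacement of the $\gamma_i$, it is transverse to $\mathbb C\times M_I\times\prod_{i\notin I}\gamma_i$. The preimage $V_I$ of this submanifold is then an oriented immersed Lagrangian cobordism in $\mathbb C\times M_I$. Each end of $V$ contributes $\prod_{i\notin I}(\gamma_i\cdot c_i)$ copies of $\prod_{i\in I}c_i$, counted with sign. The second statement follows from Stokes' theorem applied to $f_1(h_{V_I})\cup\dots\cup f_r(h_{V_I})$. ∎

## 5. Lagrangian tori in dimension four

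**Lemma 5.1.** *Let $c$ be a topologically unobstructed curve in $\Sigma_i$ that is homotopic to a simple curve $c^0$. There is a connected elementary cobordism with four ends, one of which is $c$, while the other three are simple.*

*Proof.* Fix a hyperbolic metric. Choose a non-separating simple geodesic $b$ that crosses the geodesic homotopic to $c^0$. Based at a crossing point, the two geodesics generate a subgroup whose covering space $S$ is a one-holed torus; see [RF, Appendix C, Case 3].

In $S$, the two classes are represented by simple curves meeting once. A compactly supported symplectic isotopy of $S$ can give their projections any prescribed pair of holonomies. The trace of their surgery is embedded and incompressible in $\mathbb C\times S$, so it projects to a topologically unobstructed cobordism.

Using (R4) and (R2), we obtain elementary cobordisms $d\rightsquigarrow(c,b_1)$ and $d'\rightsquigarrow(c^0,b_2)$. Here $d$ and $d'$ are homotopic topologically unobstructed curves. The curves $b_1,b_2$ are simple, isotopic to $b$, and have any holonomies we wish. Choose them so that
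$$\operatorname{Hol}(c)+\operatorname{Hol}(b_1)=\operatorname{Hol}(c^0)+\operatorname{Hol}(b_2).$$
Then $\operatorname{Hol}(d)=\operatorname{Hol}(d')$. By (R4), the two cobordisms can be joined by the suspension of an exact homotopy from $d$ to $d'$. ∎

For the rest of this section, $n=2$. We use the following theorem of Dimitroglou Rizell, Goodman and Ivrii [DGI, Theorem B]: *every closed exact Lagrangian in $T^*T^2$ is Hamiltonian isotopic to the zero section.*

**Proposition 5.2.** *Every weakly exact Lagrangian torus $L\subset M$ is incompressible. It is joined to a collection of product tori by an elementary cobordism, over which every spin structure on $L$ extends.*

*Proof.* The image $G$ of $\pi_1L$ is abelian. So it lies in $C_1\times C_2$, where $C_i\subset\pi_1\Sigma_i$ is a maximal cyclic subgroup. The cover of $\Sigma_i$ associated with $C_i$ is an annulus whose two ends have infinite area, so it is symplectomorphic to $T^*S^1$. The cover of $M$ associated with $G$ is therefore $T^*(\mathbb R^2/G)$, and $L$ lifts to a weakly exact torus $\widehat L$ in it.

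*Step 1: straightening.* If $G$ had rank less than 2, this cover would have a factor $T^*\mathbb R$. Then $\widehat L$ would be displaceable, contradicting Floer's theorem [Fl]. So $L$ is incompressible, and $\widehat L\to T^*(\mathbb R^2/G)$ is a homotopy equivalence. A translation in the fibres makes $\widehat L$ exact. By [DGI], $\widehat L$ is Hamiltonian isotopic to a flat torus $(\mathbb R^2/G)\times\{p\}$.

*Step 2: $G=C_1\times C_2$.* Otherwise, there is a nontrivial deck transformation over $T^*T^2$. It displaces $\widehat L$ from itself, because $L$ is embedded. But it preserves the flat torus, so $\widehat L$ and its image are both Hamiltonian isotopic to that torus. This again contradicts [Fl].

The flat torus is thus a product of circles $\hat c_1\times\hat c_2$. The isotopy projects to an exact homotopy from $L$ to a product of immersed curves $c_1\times c_2$, through topologically unobstructed immersions.

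*Step 3: each $c_i$ is homotopic to a simple curve.* Suppose that this fails for $c_1$, and let $g$ generate $C_1$. The axis of $g$ then crosses the axis of some conjugate $g'$.

The isotopy of Step 1 projects into a compact part of the annulus. The preimage of that part in the universal cover of $\Sigma_1$ is a strip $B$ at bounded distance from the axis of $g$. Let $B'$ be the corresponding strip for $g'$. For large $k$, the group $\langle g^k,g'^k\rangle$ is a Schottky group whose quotient $S$ is a one-holed torus. By ping-pong, each of the annuli $B/\langle g^k\rangle$ and $B'/\langle g'^k\rangle$ embeds in $S$.

Consequently, the preimage of $L$ in the cover $S\times T^*S^1$ has two distinct compact components. They are Hamiltonian isotopic to $\alpha\times\hat c_2$ and $\beta\times\hat c_2$, where $\alpha,\beta\subset S$ are simple and $\alpha\cdot\beta=\pm1$. Their Floer cohomology is $HF(\alpha,\beta)\otimes H^*(S^1)\ne0$. This is impossible, since the components are disjoint.

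*Step 4: conclusion.* Take the suspension of the exact homotopy from $L$ to $c_1\times c_2$. Concatenate it with the product of $c_2$ and the cobordism of Lemma 5.1 for $c_1$. Then treat the second factor of each new end in the same way. The result is elementary, and its other ends are product tori.

A spin structure on one boundary circle of a connected surface with several boundary circles always extends over the surface. Hence every spin structure on $L$ extends over the cobordism. ∎

**Lemma 5.3.** *If $\tau_1\ne\tau_2$, every closed, connected, oriented, incompressible Lagrangian $L\subset M$ is a torus.*

*Proof.* A Lagrangian sphere has nonzero self-intersection, so there is none in the aspherical manifold $M$.

Suppose that $L$ has genus at least 2. The kernels of the two maps $\pi_1L\to\pi_1\Sigma_i$ are normal subgroups with trivial intersection, so they commute. In a hyperbolic surface group, this forces one of them to be trivial. Subgroups of infinite index in $\pi_1\Sigma_i$ are free, so the corresponding projection has nonzero degree.

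Let $d_1,d_2$ be the degrees of the two projections. Both $\omega$ and $c_1(M)$ vanish on $[L]$, which gives
$$d_1\chi_1\tau_1+d_2\chi_2\tau_2=0=d_1\chi_1+d_2\chi_2 .$$
Since $(d_1,d_2)\neq(0,0)$, it follows that $\tau_1=\tau_2$. ∎

## 6. Computation of the cobordism group

### 6.1. Generators and relations

By (R2) and (R3), multiplying relations between curves by product tori gives a surjection
$$\bigotimes_i\Omega(\Sigma_i)\to\Omega(M).$$
By Lemma 2.1, its source is
$$\bigoplus_I H_I\otimes\bigotimes_{i\in I}\mathbb A/\langle w_i\rangle,$$
where $H_I$ is spanned by products of reference curves.

**Proposition 6.1.** *This surjection factors through $\mathcal G=\bigoplus_IH_I\otimes\bigwedge^{|I|}(\mathbb A/\Pi_I)$.*

*Proof.* Fix two factors, and fix simple curves in all the others. We obtain a biadditive map $\beta:\mathbb A\times\mathbb A\to\Omega(M)$. Put $Q(x)=\beta(x,x)$ and $B(x,x')=\beta(x,x')+\beta(x',x)$. We claim that $Q=0$.

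Multiply the cobordism of Theorem D by the fixed curves. The product is embedded and admits a spin structure. It is quasi-exact for a product almost complex structure. Write $e=(0,-1)$, and identify $a\in\mathbb R$ with $(a,0)$. Theorem D and Lemma 2.1 then give
$$Q(e+a)=0\qquad\text{for all small }a>0.$$

Taking a second difference in $a$ shows that $B(a,a')=0$ for small positive $a,a'$. By biadditivity, this holds for all real $a,a'$. Hence
$$Q(a)=4Q(a/2)=2B(a/2,a/2)=0 .$$
The relation now reads $Q(e)+B(e,a)=0$. A first difference gives $B(e,a)=0$ for all $a$, and then $Q(e)=0$. This proves the claim.

The map from $\mathbb A^{\otimes I}$ is therefore alternating in every pair of factors. It also annihilates $w_i$ placed in the $i$th factor. So it factors through $\bigwedge^{|I|}(\mathbb A/\Pi_I)$. ∎

### 6.2. End of the proofs of the main results

*Proof of Theorems A and B.* By Proposition 6.1 and (R1), we have surjections
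$$\mathcal G\longrightarrow\Omega(M)\xrightarrow{\ \Theta\ }K(M).$$

Consider a homomorphism $\Psi$ of Proposition 4.1, associated with a set $I$, and pull it back to $\mathcal G$. It vanishes on the summands indexed by $I'\ne I$. Indeed, reference curves have $h=0$, and null-homologous classes have zero intersection numbers. On the summand indexed by $I$, it is the product of the intersection pairings with the $\gamma_i$ and of $f_1\wedge\dots\wedge f_r$.

By Lemma 2.2 and Poincaré duality, these homomorphisms separate the elements of $\mathcal G$. Both surjections are therefore isomorphisms, and Lemma 2.2 identifies $\mathcal G$ with the group in Theorem A. The statement about immersed cobordisms follows from the second part of Proposition 4.1.

It remains to treat spin structures. By what we have proved, the kernel of $\Omega^{\rm sp}(M)\to K^{\rm sp}(M)$ lies in the subgroup generated by changes of spin structure. So it suffices to show that changing the spin structure on one circle $c$ of a product torus gives an element $\eta_1$ with $2\eta_1=0$.

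Take the cobordism of Lemma 5.1 for $c$, multiplied by the other circles. On a connected surface, one can change the spin structure along any two boundary circles while keeping it fixed along the rest. Let $\eta_2,\eta_3$ be the changes at two other ends. Then
$$\eta_1+\eta_2=\eta_1+\eta_3=\eta_2+\eta_3=0,$$
and hence $2\eta_1=0$. ∎

*Proof of Theorem C.* The first statement follows from Proposition 5.2 and (R2).

It shows that product tori generate the enlarged cobordism group, and also its subgroup of changes of spin structure. By (R1), the enlarged class generates the same triangulated category as the product tori. The isomorphism $\Omega(M)\to K(M)$ thus factors through a surjection onto the enlarged cobordism group. So Theorems A and B carry over.

The last statement follows from Proposition 5.2 and Lemma 5.3, since incompressible Lagrangians in $M$ are weakly exact. ∎

## Appendix A. Topologically unobstructed cobordisms do not suffice

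**Proposition A.1.** *Let $V\subset\mathbb C\times\Sigma_1\times\Sigma_2$ be an oriented, topologically unobstructed cobordism from products of curves $c_j\times c_j'$ to the empty set. Then*
$$\sum_j\operatorname{Hol}(c_j)\otimes\operatorname{Hol}(c_j')=0\quad\text{in }\mathbb R\otimes_{\mathbb Q}\mathbb R .$$

*Proof.* We may assume that $V$ is connected and has an end. The group $\pi_1V\subset\pi_1\Sigma_1\times\pi_1\Sigma_2$ meets each factor nontrivially.

If neither intersection were cyclic, $\pi_1V$ would contain a product of two free groups of rank 2. Such a product has finitely generated subgroups that are not finitely presented. By Scott's theorem [Sc], this cannot happen in a 3-manifold group.

Suppose, by symmetry, that the intersection $N$ with $\pi_1\Sigma_2$ is cyclic. It is normal in the projection of $\pi_1V$ to $\pi_1\Sigma_2$, so that projection is cyclic too. Thus $V$ lifts to $\mathbb C\times\Sigma_1\times T^*S^1$.

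In this cover, the weights of closed chains are multiples of $w_1$. The construction of Section 2.2, followed by $(x,m)\mapsto x-m\tau_1$, gives a class $\alpha\in H^1(V;\mathbb R)$. Topologically unobstructed curves have winding number zero in $T^*S^1$. We can therefore normalize $\alpha$ so that $\alpha(c_j)=\operatorname{Hol}(c_j)$ and $\alpha(c_j')=\operatorname{Hol}(c_j')$.

Let $k_j$ be the degree of $c_j'$ over $S^1$. The loops $c_j'$ all lie in $N\cong\mathbb Z$, so $\operatorname{Hol}(c_j')=k_js$ for a single real number $s$. Stokes' theorem applied to $\alpha\cup[d\theta]$ gives $\sum_jk_j\operatorname{Hol}(c_j)=0$. The result follows. ∎

For the torus $\delta_1\times\delta_2$ of Theorem D, this invariant is $(a+\tau_1)\otimes(a+\tau_2)$. It takes uncountably many values as $a$ varies, although all these tori vanish in $K(M)$. This proves Remark 1.1.
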